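\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Aop}{\mathbb{A}}
\newcommand{\Bop}{\mathbb{B}}
\newcommand{\Sop}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\textup{d}x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\rank}{rank}
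\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divergence}{div}

\begin{document}
\title[Constant rank and $L^\infty$-truncation]{Constant rank is generically necessary for $L^\infty$-truncation of $\A$-free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which differential operators $\A$ a sequence of $\A$-free fields on $\R^N$ that is almost bounded can be approximated in $L^1$ by a bounded $\A$-free sequence. Leaving aside single first order equations, we prove that for almost every underdetermined operator this is possible if and only if $\A$ has constant rank. It is possible for all operators exactly when $N\le2$, and it already fails for the system $\partial_1u_1=\partial_2u_2=\partial_3u_3$. If the rank drops along a curved set, there are $\A$-free fields which asymptotically take two values and are asymptotically orthogonal to all bounded $\A$-free fields. As applications, we find a two-point set whose $\A$-$p$-quasiconvex hull depends on $p$, and we show that time-dependent solenoidal fields have no $L^1$-stable Lipschitz truncation.
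\end{abstract}
\maketitle

\section{Introduction}
Let $\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$ be a differential operator with constant coefficients, acting on maps $u\colon\R^N\to\R^d$ and taking values in $\R^l$. Suppose that $u_n$ is bounded in $L^1(\R^N,\R^d)$, that $\A u_n=0$, and that for some $L>0$
\begin{equation}\label{almost}
\int_{\{|u_n|>L\}}|u_n|\dx\longrightarrow0\quad\text{as }n\to\infty.
\end{equation}
Can the large values of $u_n$ be removed without violating the constraint? We say that $\A$ has property (T) if for every such sequence there is a sequence $v_n$, bounded in $L^\infty$, with $\A v_n=0$ and $\|u_n-v_n\|_{L^1}\to0$. The corresponding property on the torus $T_N$, with $\|v_n\|_{L^\infty}\le C(\A)L$, is called (ZL) in \cite{Schiffer}. It is the tool by which $\A$-quasiconvex hulls and Young measures of bounded sequences are characterised.

For $\A=\curl$ the question was answered by \textsc{Zhang} \cite{Zhang}, using the Lipschitz truncation of \textsc{Acerbi} and \textsc{Fusco} \cite{AF}. Sharp versions are due to \textsc{M\"uller} \cite{Mueller} and, for some other potentials, to \textsc{Gallenm\"uller} \cite{Gallenmueller}. \textsc{Schiffer} \cite{Schiffer} raised the question for arbitrary first order operators and answered it for closed differential forms. \textsc{Behn}, \textsc{Gmeineder} and \textsc{Schiffer} \cite{BGS} treated symmetric divergence-free matrices in $\R^3$.

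These operators have \emph{constant rank}: the rank of the symbol $\Aop(\xi)=\sum_\alpha\xi^\alpha A_\alpha$ does not depend on $\xi\neq0$. Under this condition, (T) and (ZL) can be derived from a method of \textsc{Bourgain} in interpolation theory \cite{Bourgain92,KX}, as we recall in the Appendix. The same argument gives (T) for many operators whose rank is not constant, among them all operators in the plane. Hence the plane wave arguments which make constant rank necessary for $L^p$ estimates \cite{GR} do not decide the question. We are not aware of any operator in the literature for which (T) or (ZL) has been shown to fail.

In this paper we determine whether (T) holds for almost every operator.

\begin{thm}[Truncation for generic operators]\label{generic}
Fix $N,k\ge1$ and $1\le l<d$ with $(k,l)\neq(1,1)$. The space of coefficients $(A_\alpha)$ contains an open dense set $\mathcal G$, with complement of measure zero, such that for $\A\in\mathcal G$:
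\begin{enumerate}[i)]
\item $\A$ has property \textup{(T)} if and only if it has constant rank;
\item if $N\neq d-l+2$, then $\A$ has property \textup{(ZL)} if and only if it has constant rank.
\end{enumerate}
\end{thm}

In the excluded cases (T) holds for simple reasons. For $l\ge d$ a generic operator has no nonzero integrable solution. For $k=l=1$ the operator is a divergence in some of the variables.

\begin{coro}\label{dimension}
\begin{enumerate}[i)]
\item Every operator on $\R^N$ has property \textup{(T)} if and only if $N\le2$. For $N\geq 3$ it fails for the system $\partial_1u_1=\partial_2u_2=\partial_3u_3$.
\item If $2\le l<d<N$, then almost every first order operator has neither \textup{(T)} nor \textup{(ZL)}.
\end{enumerate}
\end{coro}

Theorem \ref{generic} rests on two results whose hypotheses can be checked at a single frequency. Let $\Sigma$ be the set of $\xi\neq0$ at which the rank of $\Aop$ is not maximal. Suppose that $\Aop(\eta)$ has rank $l-1$ for some $\eta\ne0$. Let $V=\ker\Aop(\eta)$, let $\lambda$ be a unit normal to the range of $\Aop(\eta)$, and define a linear map $\Phi\colon\R^N\to V$ by
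\[
\Phi\zeta\cdot v=\lambda\cdot(\partial_\zeta\Aop)(\eta)v,\qquad v\in V.
\]
We call $\eta$ \emph{transversal} if $\Phi$ is onto. We call $\eta$ \emph{curved} if $\rank\Phi\ge2$ and $\Sigma$ contains a smooth curve $\gamma$ with $\gamma(0)=\eta$ and $\Phi\gamma''(0)\neq0$.

\begin{thm}[Transversal drop of rank]\label{transversal}
Let $l<d$ and let $\eta$ be transversal. Then $\A$ has property \textup{(T)} if and only if
\begin{equation}\label{disguise}
\ker\Aop(\zeta)=V\cap(\Phi\zeta)^\perp\quad\text{for almost every }\zeta\in\R^N.
\end{equation}
\end{thm}

Condition \eqref{disguise} says that, for integrable fields, the whole system amounts to $u\in V$ and the single equation $\divergence(\Phi^Tu)=0$. At a curved point the failure is much stronger. Write $Q=(0,1)^N$.

\begin{thm}[Curved drop of rank]\label{curved}
Suppose that $\A$ has a curved point. Then there are a unit vector $a\in\R^d$ and $u_n\in C_c^\infty(Q,\R^d)$ with $\A u_n=0$ such that
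\begin{enumerate}[i)]
\item $\dist(u_n,\{a,-a\})\to0$ in $L^p(Q)$ for every $p<\infty$;
\item $\int_Qu_n\cdot v_n\dx\to0$ for every sequence $v_n$ that is bounded in $L^\infty(Q,\R^d)$ and satisfies $\A v_n=0$ in $Q$.
\end{enumerate}
In particular, \textup{(T)} and \textup{(ZL)} fail, even if $u_n-v_n$ is only required to tend to zero in measure.
\end{thm}

In both proofs we construct an $\A$-free field together with a test field $\A^*\psi$. The test field annihilates all $\A$-free competitors, and it is bounded up to an error that is small in $L^1$. The pair is first built from step functions on a torus of high dimension. It is then moved to $\R^N$ by assigning widely separated frequencies to the coordinates, a classical device used for instance in \cite{Bourgain83}.

The main new ingredient is a bisection argument for Theorem \ref{transversal}. Near $\eta$ the constraint behaves like a divergence condition on slices, so $\A$-free fields can concentrate on thin slabs. A truncation has to thicken such a slab, and the right thickness varies along it. We select one of $2^n$ thicknesses by $n$ successive bisections, and each bisection costs a fixed multiple of the mass to be removed. For Theorem \ref{curved} we pile up waves of different directions on one small set. This idea goes back to \textsc{Fefferman}'s work on the ball multiplier \cite{Fefferman}, although we need no Besicovitch set.

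Under (ZL), the $\A$-$p$-quasiconvex hull $K_p^{\A qc}$ of a compact set does not depend on $p$ \cite{Schiffer}; see also \cite{CMO,BGS}. This is false in general.

\begin{thm}[Hulls depend on the exponent]\label{hulls}
There are a first order operator $\A$ on $\R^4$ and a two-point set $K=\{z,-z\}\subset\R^8$ such that
\[
0\in K_1^{\A qc},\qquad\text{while}\qquad K_p^{\A qc}=K\quad\text{for }2\le p\le\infty.
\]
The measure $\frac12(\delta_z+\delta_{-z})$ is an $\A$-$1$-Young measure on $T_4$, but not an $\A$-$\infty$-Young measure.
\end{thm}

We do not decide (ZL) in the borderline dimension $N=d-l+2$, nor do we classify all operators outside $\mathcal G$.

Section \ref{secprelim} describes the symbol near a drop of rank and contains the transfer lemma. The two constructions are carried out in Section \ref{secconstr}, and the truncation theorems are proved in Section \ref{secmain}. Section \ref{secappl} contains the proof of Theorem \ref{hulls} and an application to solenoidal Lipschitz truncation. The positive statements, which adapt known arguments, are proved in the Appendix.

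\section{Preliminary results}\label{secprelim}
\subsection{Notation}
We identify $T_M=\R^M/\Z^M$ with $[0,1)^M$ and write $\E$ and $\Prob$ for integral and measure on it. The set of $m\in\Z^M$ with $\hat f(m)\neq0$ is denoted by $\spec f$. The formal adjoint of $\A$ is $\A^*=(-1)^k\sum_\alpha A_\alpha^T\partial^\alpha$. We assume throughout that $\A\neq0$.

Let $r$ be the maximal rank of $\Aop$, and let $\Reg=\R^N\setminus(\Sigma\cup\{0\})$. This is an open cone of full measure. For $\xi\in\Reg$ let $P(\xi)$ be the orthogonal projection onto $\ker\Aop(\xi)$.

As in \cite{Raita}, $P$ yields a potential. Write $\det(t-\Aop(\xi)^T\Aop(\xi))=t^{d-r}\chi_\xi(t)$, and put $\Bop(\xi)=\chi_\xi(\Aop(\xi)^T\Aop(\xi))$ and $q(\xi)=\chi_\xi(0)$. These are homogeneous polynomials of degree $2kr$. Diagonalising $\Aop^T\Aop$, we find
\begin{equation}\label{potential}
q\neq0\quad\text{and}\quad\Bop=qP\quad\text{on }\Reg.
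\end{equation}
So $P$ is smooth on $\Reg$ and $P(t\xi)=P(\xi)$ for $t\neq0$. The operator $\B$ with symbol $\Bop$ satisfies $\A\B=0$.

\subsection{The symbol near a drop of rank}
Let $\eta,V,\lambda,\Phi$ be as in the introduction, and assume $\Phi\neq0$. Split $\Aop$ into blocks $\Aop_{ij}$ according to $\R^d=V^\perp\oplus V$ and $\R^l=\lambda^\perp\oplus\R\lambda$. At $\eta$ the block $\Aop_{11}$ is invertible and the other blocks vanish. For $\xi$ near $\eta$, the Schur complement
\[
\Sop=\Aop_{22}-\Aop_{21}\Aop_{11}^{-1}\Aop_{12}
\]
is a linear form on $V$, which we regard as a vector in $V$. We have $\Sop(\eta)=0$, $D\Sop(\eta)=\Phi$ and
\begin{equation}\label{kernel}
\ker\Aop(\xi)=\{v-\Aop_{11}(\xi)^{-1}\Aop_{12}(\xi)v\colon v\in V,\ \Sop(\xi)\cdot v=0\}.
\end{equation}
Thus $r=l$, and $\Sigma=\{\Sop=0\}$ near $\eta$. Euler's identity gives $\Phi\eta=0$.

For $\phi\in V\setminus\{0\}$ let $P_\phi$ be the orthogonal projection of $\R^d$ onto $V\cap\phi^\perp$. For any operator, we say that \emph{$P$ has the limit $P_*$ at $\eta$ in the direction $\zeta_0$} if $\eta+t\zeta\in\Reg$ for all $(t,\zeta)$ near $(0,\zeta_0)$ with $t\neq0$, and $P(\eta+t\zeta)\to P_*$ as $(t,\zeta)\to(0,\zeta_0)$.

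\begin{lemma}\label{limit}
If $\xi\to\eta$ with $\Sop(\xi)\neq0$ and the line $\R\Sop(\xi)$ converges to $\R\phi$, then $P(\xi)\to P_\phi$. In particular, if $\Phi\zeta_0\neq0$, then $P$ has the limit $P_{\Phi\zeta_0}$ at $\eta$ in the direction $\zeta_0$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{kernel} and $\Aop_{12}(\eta)=0$. The second follows from the first and $\Sop(\eta+t\zeta)=t\Phi\zeta+O(t^2)$.
\end{proof}

If $\eta$ is transversal, then $\Sigma$ is a submanifold near $\eta$ with tangent space $\ker\Phi$. Differentiating $\Sop\circ\gamma=0$ twice shows that, for $l<d$, such a point is curved if and only if $\partial_\tau^2\Sop(\eta)\neq0$ for some $\tau\in\ker\Phi$. This means that the second fundamental form of $\Sigma$ at $\eta$ is not zero.

\begin{lemma}\label{genlemma}
Let $N,k,l,d$ be as in Theorem \ref{generic}. Let $\mathcal G$ be the set of operators satisfying one of the following conditions:
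\begin{enumerate}[a)]
\item $\Aop(\xi)$ is onto for all $\xi\neq0$;
\item $N\ge d-l+2$ and there is a transversal point at which \eqref{disguise} fails and which, if $N\ge d-l+3$, is also curved.
\end{enumerate}
Then $\mathcal G$ is open and dense, and its complement has measure zero.
\end{lemma}
\begin{proof}
Condition a) is open. By continuity, \eqref{disguise} fails if and only if
\begin{equation}\label{coupled}
\text{there are $\zeta\in\R^N$ and $a\in V$ with}\quad\Phi\zeta\neq0,\quad a\cdot\Phi\zeta=0,\quad\Aop(\zeta)a\neq0.
\end{equation}
Here we use that both spaces in \eqref{disguise} have dimension $d-l$ if $\zeta\in\Reg$ and $\Phi\zeta\ne0$. By the implicit function theorem, a transversal point persists under perturbations of $\A$. So do \eqref{coupled} and the curvature condition, and hence b) is open. The set $\mathcal G$ is semialgebraic by the Tarski--Seidenberg theorem. It therefore suffices to prove density.

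The matrices of rank less than $l$ have codimension $d-l+1$. If $N\le d-l+1$, this exceeds the dimension of the unit sphere, and a dimension count shows that a) is dense.

Now let $N\ge d-l+2$, and suppose that a) fails, say at $\eta=e_N$. We make four arbitrarily small perturbations of the symbol, each of which preserves what has been achieved before.

First, we change the coefficient of $\xi_N^k$ so that $\rank\Aop(\eta)=l-1$.

Second, adding $\xi_i\xi_N^{k-1}\lambda\otimes v_i$ with $v_i\in V$ and $i<N$ changes $\Phi e_i$ by $v_i$. As $N-1\ge\dim V$, we can make $\Phi$ onto.

Third, choose $i<N$ with $\Phi e_i\neq0$ and a unit vector $a\in V$ orthogonal to $\Phi e_i$. Add $\xi_i^k\,\lambda'\otimes a$ with a small $\lambda'\in\R^l$, where $\lambda'\perp\lambda$ if $k=1$. This changes neither $\Aop(\eta)$ nor $\Phi$. As $(k,l)\ne(1,1)$, we can achieve $\Aop(e_i)a\neq0$, which gives \eqref{coupled}.

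Finally, if $N\ge d-l+3$, then $\dim\ker\Phi\ge2$. After a linear change of coordinates fixing $e_N$ we may assume $\Phi e_1=0$. At $\eta$ we have
\[
\partial_1^2\Sop=\partial_1^2\Aop_{22}-2(\partial_1\Aop_{21})\Aop_{11}^{-1}(\partial_1\Aop_{12}).
\]
If $k\ge2$, we make this nonzero by changing the coefficient of $\xi_1^2\xi_N^{k-2}$ in $\Aop_{22}$. If $k=1$, then $l\geq2$, and we change the coefficients of $\xi_1$ in $\Aop_{21}$ and $\Aop_{12}$ instead. Neither change affects $\Aop(\eta)$ or $\Phi$.
\end{proof}

\subsection{Transfer from tori}
\begin{defi}
Let $a,a^*\in\R^d$ and $E,E^*\subset\Z^M$. The pair $(E,E^*)$ is \emph{realisable with $(a,a^*)$} if for every $\eps>0$ and every finite set $F\subset E\cup E^*$ there is a linear map $\Xi\colon\R^M\to\R^N$ with $\Xi F\subset\Reg$ and
\[
|P(\Xi m)a-a|<\eps\quad(m\in F\cap E),\qquad|P(\Xi m)a^*|<\eps\quad(m\in F\cap E^*).
\]
\end{defi}

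\begin{lemma}[Transfer]\label{transfer}
Let $(E,E^*)$ be realisable with $(a,a^*)$. Let $f,w,g\in L^\infty(T_M,\R)$ with $\spec f\subset E$ and $\spec w\subset E^*$. Then there are $u_j,w_j\in C_c^\infty(Q,\R^d)$ and $g_j\in C^\infty(Q)$ such that
\begin{enumerate}[i)]
\item $\A u_j=0$, $\int_Q u_j\dx=0$, and $w_j=\A^*\psi_j$ for some $\psi_j\in C_c^\infty(Q,\R^l)$;
\item $|g_j|\le\|g\|_{L^\infty}$;
\item $\int_Q\Psi(u_j,w_j,g_j)\dx\to\E\,\Psi(fa,wa^*,g)$ for every continuous function $\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Our fields will satisfy $|u_j|\le|a|\|f\|_{L^\infty}+1$ and $|w_j|\le|a^*|\|w\|_{L^\infty}+1$. Fej\'er means converge in $L^1$ and enlarge neither spectra nor $L^\infty$ norms. By a diagonal argument we may therefore assume that $f,w,g$ are trigonometric polynomials.

Given $\eps$, choose $\Xi$ for $F=\spec f\cup\spec w$. The conditions on $\Xi$ are open, so we may assume $\Xi m\neq0$ for all $m\in\Z^M\setminus\{0\}$. For $m\in\spec w$ choose $z_m\in\R^l$ with $\Aop(\Xi m)^Tz_m=a^*-P(\Xi m)a^*$. For $\Lambda>0$ put $e_m(x)=\exp(2\pi i\Lambda\,\Xi m\cdot x)$. With a cut-off function $\chi\in C_c^\infty(Q,[0,1])$, define
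\[
u=\operatorname{Re}\B\Big(\chi\sum_m\frac{\hat f(m)\,e_m}{q(2\pi i\Lambda\Xi m)}\,a\Big),\qquad
\psi=\operatorname{Re}\Big(\chi\sum_m\frac{\hat w(m)\,e_m}{(-2\pi i\Lambda)^k}\,z_m\Big).
\]
Then $u$ is $\A$-free and has mean zero. By \eqref{potential} and the Leibniz rule,
\[
(u,\A^*\psi)(x)=\chi(x)\,(fa,wa^*)(\Lambda\Xi^Tx)+O(\eps)+O(\Lambda^{-1})
\]
uniformly in $x$. The constant in $O(\eps)$ depends only on $f$ and $w$. As third function we take $g(\Lambda\Xi^Tx)$.

By the Riemann--Lebesgue lemma, the image of the Lebesgue measure on $Q$ under $x\mapsto\Lambda\Xi^Tx$ converges weakly to the Haar measure of $T_M$ as $\Lambda\to\infty$. It remains to let $\eps\to0$ and $\chi\to1$ in $L^1(Q)$, choosing $\Lambda$ large enough at each step.
\end{proof}

By i), the fields $w_j$ annihilate all competitors:
\begin{equation}\label{annihilate}
\int_Qv\cdot w_j\dx=0\qquad\text{whenever $v\in L^1(Q,\R^d)$ and $\A v=0$ in $Q$.}
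\end{equation}

\section{Two constructions on tori}\label{secconstr}
No differential operator appears in this section.

\subsection{Bisection}\label{secbisect}
Fix $n\in\N$. Let $\mathcal D$ be the family of dyadic intervals in $\{1,\dots,2^n\}$ with at least two elements. An interval $I\in\mathcal D$ has $2^{n-j(I)}$ elements, where $j(I)\in\{0,\dots,n-1\}$ is its depth. Its left and right halves are called $I_1$ and $I_2$.

We work on the torus $T_M$ with coordinates $s_1,\dots,s_{2^n+1}$ and $x_I,y_I$ for $I\in\mathcal D$. They are ordered as follows. Between $s_t$ and $s_{t+1}$ come the pairs $x_I,y_I$ with $\min I=t$, the longest interval first. Thus $x_I$ comes after $x_J,y_J$ for all $J\supsetneq I$, and $s_t$ comes after $x_I$ exactly if $t>\min I$.

The \emph{leading coordinate} of $m\in\Z^M$ is the last of the coordinates $x_I,y_I$ in which $m$ has a nonzero entry, if there is one. We define two disjoint sets of frequencies, both symmetric under $m\mapsto-m$:
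\begin{itemize}
\item $m\in E$ if its leading coordinate is some $x_I$ and $m$ has a nonzero entry in a later coordinate $s_t$;
\item $m\in E^*$ if its leading coordinate is some $y_I$, or if it is some $x_I$ and all later entries vanish.
\end{itemize}

\begin{lemma}\label{bisect}
There are $\mu>0$ and $f,g,h\in L^\infty(T_M,\R)$ with $\spec f\subset E$ and $\spec(g+h)\subset E^*$ such that
\begin{enumerate}[i)]
\item $\E(|f|-1)_+\le2\mu$ and $\E|f|\le4n\mu$;
\item $|g|\le2$ and $\E|h|\le\mu$;
\item $-\E(fg)\ge n\mu/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1: A random path.} Put
\[
\theta=2^{-n-2},\qquad\mu_I=2^{j(I)-n}\theta^{\max I},\qquad\mu=2^{-n-1}\theta^{2^n}.
\]
If $\hat I$ is the parent of $I$, let $p_I=\mu_{\hat I}/\mu_I$. For the root $I=\{1,\dots,2^n\}$ we read $\mu_{\hat I}$ as $\mu$. In all cases $0<p_I\le1/2$.

Starting from $U_{\rm root}=T_M$, define recursively
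\[
U_I'=U_I\cap\{x_I<p_I\},\qquad U_{I_1}=U_I'\cap\{y_I<\tfrac12\},\qquad U_{I_2}=U_I'\cap\{y_I\ge\tfrac12\}.
\]
These sets describe a path that descends the dyadic tree. At $I$ it survives with probability $p_I$ and then moves to one of the two halves. By induction,
\begin{equation}\label{mass}
\mu_I\Prob(U_I')=2^{-j(I)}\mu,\qquad\text{so that}\qquad\sum_{I\in\mathcal D}\mu_I\Prob(U_I')=n\mu.
\end{equation}
Let
\[
c_I=\one_{U_I'}-p_I\one_{U_I},\qquad r_I=\one_{U_{I_1}}-\one_{U_{I_2}}.
\]
Every frequency of $c_I$ has leading coordinate $x_I$, and every frequency of $r_I$ has leading coordinate $y_I$. In particular the $c_I$ are mutually orthogonal. Moreover,
\begin{equation}\label{cI}
\E|c_I|\le2\Prob(U_I'),\qquad\E c_I^2=(1-p_I)\Prob(U_I').
\end{equation}

\textbf{Step 2: The three functions.} Let $B_t=\{s_1,\dots,s_t<\theta\}$, $\sigma_t=\theta^{-t}\one_{B_t}$ and $\sigma=\sigma_{2^n+1}$. The sets $B_t$ play the role of nested slabs of thickness $\theta^t$. For a dyadic interval $I$, possibly a singleton, put $C_I=B_{\min I}\setminus B_{\max I+1}$. Then $C_I$ is the disjoint union of the sets $C_{\{t\}}$ with $t\in I$. Define
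\begin{align*}
f&=\sum_{I\in\mathcal D}\mu_Ic_I\,(\sigma-\sigma_{\min I}),\qquad\qquad h=\sum_{I\in\mathcal D}c_I\one_{B_{\max I+1}},\\
g&=\sum_{I\in\mathcal D}\Big(c_I\one_{C_I}-(1-p_I)\,r_I\,(\one_{C_{I_1}}-\one_{C_{I_2}})\Big).
\end{align*}
The function $\sigma-\sigma_{\min I}$ has mean zero in the variables $s_t$, $t>\min I$. Hence $\spec f\subset E$. The sum $g+h$ consists of the terms $c_I\one_{B_{\min I}}$, which involve no coordinate after $x_I$, and of products of $r_I$ with functions of $s$. Hence $\spec(g+h)\subset E^*$.

\textbf{Step 3: Proof of i).} We have $\mu_Ic_I=\mu_I\one_{U_I'}-\mu_{\hat I}\one_{U_I}$, and $U_I'$ is the disjoint union of $U_{I_1}$ and $U_{I_2}$. So the sum telescopes:
\[
\sum_{I\in\mathcal D}\mu_Ic_I=\sum_{j(I)=n-1}\mu_I\one_{U_I'}-\mu.
\]
By \eqref{mass}, and since $\E\sigma=1$, the function $\sigma\sum_I\mu_Ic_I$ has $L^1$ norm at most $2\mu$. The remaining part of $f$ is bounded by $1$. Indeed, at each point at most one $c_I$ of each depth is nonzero, and $|\mu_Ic_I\sigma_{\min I}|\le2^{j(I)-n}$. This proves the first bound. The second follows from \eqref{mass} and \eqref{cI}.

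\textbf{Step 4: Proof of ii).} The function $g$ vanishes outside the sets $C_{\{t\}}$. On $C_{\{t\}}$ only the intervals $I\ni t$ contribute. Let $I'$ be the half of $I$ that contains $t$, and let $I''$ be the other half. The contribution of $I$ is
\[
c_I-(1-p_I)(\one_{U_{I'}}-\one_{U_{I''}})=
\begin{cases}
-p_I&\text{on }U_I\setminus U_I',\\
2(1-p_I)&\text{on }U_{I''},\\
0&\text{elsewhere.}
\end{cases}
\]
It is supported in $U_I\setminus U_{I'}$, and these sets are disjoint for different $I\ni t$. Thus $|g|\le2$. Since there are $2^j$ intervals of depth $j$, \eqref{mass} and \eqref{cI} give
\[
\E|h|\le2\sum_{I\in\mathcal D}\Prob(U_I')\,\theta^{\max I+1}=2\mu\theta\sum_{j=0}^{n-1}2^{n-j}\le\mu.
\]

\textbf{Step 5: Proof of iii).} The spectra of $f$ and $g+h$ are disjoint, so $-\E(fg)=\E(fh)$. The $c_I$ are orthogonal and do not depend on $s$. Also $\E\big((\sigma-\sigma_{\min I})\one_{B_{\max I+1}}\big)=1-\theta^{\#I}\ge1/2$. Therefore
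\[
\E(fh)\ge\frac12\sum_{I\in\mathcal D}\mu_I(1-p_I)\Prob(U_I')\ge\frac{n\mu}4.\qedhere
\]
\end{proof}

\subsection{Overlapping waves}\label{secoverlap}
Fix $n\ge2$ and consider $T_{2n}$ with coordinates $y_1,\dots,y_n,z_1,\dots,z_n$. Among the frequencies with exactly one nonzero $z$-entry, say in $z_j$, let $E_0$ be the set of those whose $y_i$-entries vanish for all $i\neq j$. Let $E_0^*$ be the set of the remaining ones.

Let $T_M$ be the product of $n^2$ copies of $T_{2n}$. In this subsection, $E$ and $E^*$ denote the sets of $m\in\Z^M$ whose last nonzero block lies in $E_0$ and in $E_0^*$, respectively.

\begin{lemma}\label{overlap}
There are $f,h\in L^\infty(T_M,\R)$ with $\spec f\subset E$ and $\spec(f-h)\subset E^*$ such that, for all $1\le p<\infty$,
\[
\E|h|\le2n^{-1/2},\qquad\E\dist(f,\{1,-1\})^p\le C_p/n.
\]
\end{lemma}
\begin{proof}
On $T_{2n}$ let $Y_j$ be the indicator function of $\{y_j<n^{-2}\}$. Let $\epsilon_j=1$ for $z_j<1/2$ and $\epsilon_j=-1$ otherwise. Put
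\[
f_0=\sum_j\epsilon_jY_j,\qquad h_0=n^{2(n-1)}Y_1\cdots Y_n\sum_j\epsilon_j.
\]
Then $\spec f_0\subset E_0$ and $\E|h_0|\le n^{-2}\sqrt n$. Moreover,
\[
f_0-h_0=\sum_j\epsilon_jY_j\Big(1-\prod_{i\neq j}n^2Y_i\Big),
\]
and the last factor has mean zero. So $\spec(f_0-h_0)\subset E_0^*$.

Let $Y=\sum_jY_j$ and $Z=\one_{\{Y=0\}}$. Then $\beta:=\Prob(Y\ge1)\ge1/(2n)$ and $\Prob(Y=i)\le n^{-i}/i!$. We fill the set $\{Y=0\}$ with independent copies. Marking functions of the $\nu$-th block by a superscript, define
\[
f=\sum_{\nu=1}^{n^2}Z^{(1)}\cdots Z^{(\nu-1)}f_0^{(\nu)},\qquad h=\sum_{\nu=1}^{n^2}Z^{(1)}\cdots Z^{(\nu-1)}h_0^{(\nu)}.
\]
The spectra are as claimed, and $\E|h|\le\beta^{-1}\E|h_0|\le2n^{-1/2}$. The value of $f$ is that of $f_0$ in the first block with $Y\ge1$, if there is such a block, and $0$ otherwise. Since $f_0=\pm1$ where $Y=1$,
\[
\E\dist(f,\{1,-1\})^p\le(1-\beta)^{n^2}+\frac1\beta\sum_{i\ge2}\frac{i^p\,n^{-i}}{i!}\le\frac{C_p}n.\qedhere
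\]
\end{proof}

\section{$L^\infty$-truncation}\label{secmain}
We begin with the positive statement. Its proof follows known lines and is given in the Appendix.

\begin{prop}\label{positive}
Suppose that $P(\xi)=P_0(\pi\xi)$ for almost every $\xi$, where $\pi\colon\R^N\to\R^{N'}$ is linear and onto, and $P_0$ is smooth on $\R^{N'}\setminus\{0\}$. Then for every $\A$-free $u\in L^1(\R^N,\R^d)$ and every $L>0$ there is an $\A$-free $v$ with
\begin{equation}\label{linear}
\|v\|_{L^\infty}\le CL,\qquad\|u-v\|_{L^1}\le C\int_{\{|u|>L\}}|u|\dx,
\end{equation}
where $C=C(\A)$. If $\A$ has constant rank, the same holds on $T_N$.
\end{prop}

The hypothesis holds for operators of constant rank and for $k=l=1$. It also holds whenever $N\le2$. Indeed, for $N=2$ formula \eqref{potential} shows that $P$ is a bounded quotient of trigonometric polynomials on the unit circle, so its singularities are removable.

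The next result is the general form of our first obstruction. It assumes nothing about the rank of the symbol at $\eta$.

\begin{prop}\label{obstruction}
Let $\zeta_1\in\Reg$ and $\zeta_2\in\R^N$. Suppose that $P$ has limits $P_1,P_2$ at a point $\eta$ in the directions $\zeta_1,\zeta_2$, and that there are $a,a^*\in\R^d$ with
\begin{equation}\label{polar}
a\cdot a^*=1,\qquad P_1a=a,\qquad P_2a^*=P(\zeta_1)a^*=0.
\end{equation}
Then there are $\A$-free fields $u_n\in C_c^\infty(\R^N,\R^d)$, bounded in $L^1$ and satisfying \eqref{almost}, such that
\[
\liminf_{n\to\infty}\|u_n-v_n\|_{L^1}>0
\]
for every $\A$-free sequence $v_n$ that is bounded in $L^\infty$.
\end{prop}
\begin{proof}
We may assume $|a|=1$. Fix $n$, and let $E,E^*$ be as in Section \ref{secbisect}.

We first show that $(E,E^*)$ is realisable with $(a,a^*)$. Number the coordinates of $T_M$ in their order. For large $R$, let $\Xi$ send the $i$-th basis vector to
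\[
R^{2i}\eta,\qquad R^{2i}\zeta_1\qquad\text{or}\qquad R^{2i}(R\eta+\zeta_2),
\]
according as the $i$-th coordinate is an $s_t$, an $x_I$ or a $y_I$. Fix $m\in E\cup E^*$, and let $i$ be the position of its leading coordinate. The earlier coordinates contribute $O(R^{2i-1})$ to $\Xi m$. Hence, as $R\to\infty$,
\[
\Xi m=\tau\eta+m_iR^{2i}\big(\zeta+O(R^{-1})\big),
\]
where $\zeta=\zeta_1$ if the leading coordinate is an $x_I$, and $\zeta=\zeta_2$ otherwise. The number $\tau$ collects the later entries of $m$ and, in the second case, the term $m_iR^{2i+1}$. There are three possibilities.
\begin{itemize}
\item If $m\in E$, then $|\tau|/R^{2i}\to\infty$, and $P(\Xi m)\to P_1$.
\item If the leading coordinate is a $y_I$, then again $|\tau|/R^{2i}\to\infty$, and $P(\Xi m)\to P_2$.
\item For all other $m\in E^*$ we have $\tau=0$, and $P(\Xi m)\to P(\zeta_1)$.
\end{itemize}
In each case $\Xi m\in\Reg$ for large $R$. Realisability now follows from \eqref{polar}.

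Apply Lemma \ref{transfer} to the functions $f$, $g+h$ and $g$ of Lemma \ref{bisect}. Taking $j$ large, we obtain $u$, $w$ and $\tilde g$ on $Q$ with $|\tilde g|\le2$ and
\begin{gather*}
\|u\|_{L^1}\le5n\mu,\qquad\int_Q(|u|-1)_+\dx\le3\mu,\\
\|w-\tilde ga^*\|_{L^1}\le2|a^*|\mu,\qquad-\int_Q\tilde g\,u\cdot a^*\dx\ge\frac{n\mu}5.
\end{gather*}
Let $v$ be bounded and $\A$-free in $Q$. By \eqref{annihilate},
\begin{equation}\label{lower}
\begin{aligned}
2|a^*|\,\|u-v\|_{L^1(Q)}&\ge\int_Q\tilde g\,(v-u)\cdot a^*\dx\\
&=-\int_Q\tilde g\,u\cdot a^*\dx-\int_Qv\cdot(w-\tilde ga^*)\dx\\
&\ge\mu\Big(\frac n5-2|a^*|\,\|v\|_{L^\infty}\Big).
\end{aligned}
\end{equation}
Finally, put $u_n(x)=u(x/\rho)$ with $\rho^N=(n\mu)^{-1}$. Then $\|u_n\|_{L^1}\le5$ and
\[
\int_{\{|u_n|>2\}}|u_n|\dx\le2\int(|u_n|-1)_+\dx\le\frac6n.
\]
Rescaling \eqref{lower} gives $\liminf_n\|u_n-v_n\|_{L^1}\ge(10|a^*|)^{-1}$ for every bounded $\A$-free sequence $v_n$.
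\end{proof}

\begin{rem}
Inequality \eqref{lower} takes place in the unit cube. So for these operators the estimate \eqref{linear} also fails on the torus. For closed forms, this estimate is part of \cite[Theorem 4.1]{Schiffer}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{transversal}]
If \eqref{disguise} holds, then $P(\zeta)=P_{\Phi\zeta}$ is a smooth function of $\Phi\zeta\in V\setminus\{0\}$, and Proposition \ref{positive} gives (T).

Otherwise there is $\zeta_1\in\Reg$ with $\Phi\zeta_1\neq0$ for which the two spaces in \eqref{disguise} differ. They have the same dimension, so we find $a\in V\cap(\Phi\zeta_1)^\perp$ with $a\notin\ker\Aop(\zeta_1)$. Choose $a^*\perp\ker\Aop(\zeta_1)$ with $a\cdot a^*=1$. Let $\phi$ be the orthogonal projection of $a^*$ onto $V$. Then $\phi\neq0$, because $a\cdot\phi=1$, and $P_\phi a^*=0$. By transversality, $\phi=\Phi\zeta_2$ for some $\zeta_2$.

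Lemma \ref{limit} shows that $P$ has the limits $P_{\Phi\zeta_1}$ and $P_\phi$ in the directions $\zeta_1$ and $\zeta_2$. Thus \eqref{polar} holds, and (T) fails by Proposition \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curved}]
Let $\phi=\Phi\gamma''(0)$ and $a=\phi/|\phi|$. As $\rank\Phi\ge2$, there is $\zeta_0$ with $\Phi\zeta_0\neq0$ and $\Phi\zeta_0\perp a$. Thus
\begin{equation}\label{polar2}
P_{\Phi\zeta_0}a=a,\qquad P_\phi a=0.
\end{equation}
Fix $n$, and use the notation of Section \ref{secoverlap}.

We claim that $(E_0,E_0^*)$ is realisable with $(a,a)$. Fix real numbers $\kappa_1,\dots,\kappa_n$ that are linearly independent over $\mathbb Q$. For small $\delta>0$, let $\Xi_0$ send the basis vectors belonging to $y_i$ and $z_j$ to
\[
\kappa_i\gamma'(\delta i)\qquad\text{and}\qquad\delta^{-3}\gamma(\delta j)+\delta^2\zeta_0,
\]
respectively. Let $m$ have the entry $m_0\neq0$ in $z_j$, no other $z$-entry, and the entries $m_i$ in $y_i$. Then $\Xi_0m$ is a nonzero multiple of
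\[
\xi=\gamma(\delta j)+\frac{\delta^3}{m_0}\,\zeta,\qquad\text{where}\quad\zeta=m_0\delta^2\zeta_0+\sum_im_i\kappa_i\gamma'(\delta i).
\]
Let $\Phi_j=D\Sop(\gamma(\delta j))=\Phi+O(\delta)$. Since $\Sop\circ\gamma=0$, we have $\Phi_j\gamma'(\delta j)=0$. Consequently
\[
\Phi_j\gamma'(\delta i)=\Phi_j\big(\gamma'(\delta i)-\gamma'(\delta j)\big)=\delta(i-j)\phi+O(\delta^2).
\]
Taylor's formula at $\gamma(\delta j)$ now yields
\[
\frac{m_0}{\delta^3}\,\Sop(\xi)=\Phi_j\zeta+O(\delta^3)=
\begin{cases}
m_0\delta^2\,\Phi\zeta_0+O(\delta^3)&\text{if }m\in E_0,\\[1mm]
\delta\sum_im_i\kappa_i(i-j)\,\phi+O(\delta^2)&\text{if }m\in E_0^*.
\end{cases}
\]
In the second case some $m_i(i-j)$ is nonzero, so the sum does not vanish. As $\delta\to0$ we have $\xi\to\eta$. By Lemma \ref{limit}, $P(\Xi_0m)$ tends to $P_{\Phi\zeta_0}$ in the first case and to $P_\phi$ in the second. Together with \eqref{polar2}, this proves the claim.

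It follows that $(E,E^*)$ is realisable with $(a,a)$ as well. Given finitely many frequencies, choose $\Xi_0$ for their last nonzero blocks and put $\Xi m=\sum_\nu R^\nu\Xi_0m^{(\nu)}$. If $\nu$ is the last nonzero block of $m$, then $R^{-\nu}\Xi m\to\Xi_0m^{(\nu)}\in\Reg$ as $R\to\infty$, and $P$ is continuous on $\Reg$.

Apply Lemma \ref{transfer} to the functions $f$ and $f-h$ of Lemma \ref{overlap}, with $g=0$. For each $n$ take $j$ so large that the resulting fields $u_n$ and $w_n=\A^*\psi_n$ satisfy
\begin{equation}\label{pair}
\|u_n-w_n\|_{L^1(Q)}\le3n^{-1/2},\qquad\int_Q\dist(u_n,\{a,-a\})^p\dx\le\frac{C_p+1}n
\end{equation}
for $p=1,\dots,n$. This gives i). By \eqref{annihilate},
\[
\Big|\int_Qu_n\cdot v_n\dx\Big|=\Big|\int_Q(u_n-w_n)\cdot v_n\dx\Big|\le3n^{-1/2}\|v_n\|_{L^\infty},
\]
which gives ii).

By i), the sequence $u_n$ satisfies \eqref{almost} with $L=2$ and is bounded in $L^4$. If $u_n-v_n\to0$ in measure on $Q$, then $u_n-v_n\to0$ in $L^2(Q)$. Hence $\int_Qu_n\cdot v_n\dx\to1$, contradicting ii).
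\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Take $\mathcal G$ from Lemma \ref{genlemma}. In case a) the operator has constant rank, and (T) and (ZL) hold by Proposition \ref{positive}. In case b) it does not have constant rank, and (T) fails by Theorem \ref{transversal}. If in addition $N\neq d-l+2$, then $N\ge d-l+3$, and (ZL) fails by Theorem \ref{curved}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimension}]
i) For $N\le2$ use Proposition \ref{positive}. For $N\ge3$ consider the symbol
\[
\Aop(\xi)=\begin{pmatrix}\xi_1&0&-\xi_3\\0&\xi_2&-\xi_3\end{pmatrix}
\]
at $\eta=e_3$. Here $V=\{v_3=0\}$ and $\Phi\zeta=\pm2^{-1/2}(\zeta_1,-\zeta_2,0)$, so $\eta$ is transversal. For almost every $\zeta$ the kernel is spanned by $(\zeta_2\zeta_3,\zeta_1\zeta_3,\zeta_1\zeta_2)\notin V$. Thus \eqref{disguise} fails.

ii) Fix $\lambda\neq0$. The linear map $\xi\mapsto\Aop(\xi)^T\lambda$ from $\R^N$ to $\R^d$ has a nontrivial kernel. So every operator in $\mathcal G$ belongs to case b) of Lemma \ref{genlemma}. Since $N\ge d+1\ge d-l+3$, both properties fail.
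\end{proof}

\section{Applications}\label{secappl}
\subsection{$\A$-quasiconvex hulls and Young measures}
We use the definitions of \cite{FM,Schiffer}. A continuous function $F$ is $\A$-quasiconvex if $F(z)\le\int_{T_N}F(z+\varphi)\dx$ for all $z$ and all smooth $\A$-free $\varphi$ on $T_N$ with mean zero. The hull $K_p^{\A qc}$ is the set of $z$ such that $F(z)\le0$ for every $\A$-quasiconvex $F$ with $F\le0$ on $K$ and $|F|\le C(1+|\cdot|^p)$. For $p=\infty$ there is no growth condition. An $\A$-$1$-Young measure is generated by an equi-integrable $\A$-free sequence on $T_N$, and an $\A$-$\infty$-Young measure by a bounded one.

\begin{proof}[Proof of Theorem \ref{hulls}]
On $\R^4$ consider the first order wave operator
\[
\Gamma=\begin{pmatrix}\sqrt3\,\partial_3+\partial_1&\partial_2\\\partial_2&\sqrt3\,\partial_3-\partial_1\end{pmatrix}.
\]
For $u=(u',u'')$ and $w=(w',w'')$ with values in $\R^2\times\R^2$ put
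\[
\A_0u=\partial_4u'-\Gamma u'',\qquad\A_1w=\Gamma w'+\partial_4w'',\qquad\A(u,w)=(\A_0u,\A_1w).
\]
As $\A_0^*\psi=(-\partial_4\psi,\Gamma\psi)$, we have $\A_1\A_0^*=0$. The symbols of $\A_0$ and $\A_1$ are onto outside the cone
\[
\{\xi_4=0,\ \xi_1^2+\xi_2^2=3\xi_3^2\}.
\]
Outside this cone, a comparison of dimensions gives $\ker\Aop_1(\xi)=(\ker\Aop_0(\xi))^\perp$. The cone contains no nonzero integer point, as one sees by descent modulo $3$. Parseval's identity therefore shows that
\begin{equation}\label{divcurl}
\int_{T_4}u\cdot w\dx=\int_{T_4}u\dx\cdot\int_{T_4}w\dx\qquad\text{for all $\A$-free }(u,w)\in L^2(T_4,\R^8).
\end{equation}

Next, $\eta=(\sqrt3,0,1,0)$ is a curved point of $\A_0$. Indeed, $\Aop_0(\eta)$ has rank one, $V=\{v_3=0\}$, and with $\lambda=(0,1)$
\[
\Phi\zeta=(0,\zeta_4,0,\zeta_1-\sqrt3\,\zeta_3).
\]
This map has rank two. The curve $\gamma(s)=(\sqrt3\cos s,\sqrt3\sin s,1,0)$ lies in the cone and has $\Phi\gamma''(0)\neq0$.

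Let $a$, $u_n$ and $w_n=\A_0^*\psi_n$ be as in \eqref{pair}, for the operator $\A_0$. Put $z=(a,a)$ and $K=\{z,-z\}$. The fields $\varphi_n=(u_n,w_n)$ are smooth, compactly supported in $Q$ and $\A$-free, and they have mean zero. By \eqref{pair}, $\dist(\varphi_n,K)\to0$ in $L^1(Q)$. If $F$ is $\A$-quasiconvex, has linear growth and satisfies $F\le0$ on $K$, then
\[
F(0)\le\limsup_{n\to\infty}\int_QF(\varphi_n)\dx\le0.
\]
Thus $0\in K_1^{\A qc}$.

On the other hand, $F(u,w)=1-u\cdot w$ is $\A$-quasiconvex by \eqref{divcurl}. It has quadratic growth, vanishes on $K$, and is positive on the open segment between $-z$ and $z$. The distance to the closed segment is convex and excludes all points off that segment. Hence $K_p^{\A qc}=K$ for $p\ge2$.

Finally, $\varphi_n$ is equi-integrable and has mean zero, so its distribution converges to $\nu=\frac12(\delta_z+\delta_{-z})$. Extend $\varphi_n$ periodically. For integers $j_n\to\infty$, the sequence $\varphi_n(j_n\,\cdot)$ generates the homogeneous Young measure $\nu$. If a bounded $\A$-free sequence on $T_4$ generated $\nu$, then the left-hand side of \eqref{divcurl} would tend to $1$ and the right-hand side to $0$.
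\end{proof}

\begin{rem}
The factor $\sqrt3$ serves only to keep integer frequencies off the cone. If quasiconvexity is tested with compactly supported fields, then \eqref{divcurl} follows from Plancherel's theorem, and the example works with any nonzero factor.
\end{rem}

\subsection{Time-dependent solenoidal fields}
Lipschitz truncations that preserve incompressibility are used in fluid mechanics, both for stationary and for evolutionary problems \cite{BDF,BDS}. For time-dependent fields, our first obstruction shows that a Lipschitz bound in space and time cannot be combined with stability in $L^1$. Write $\nabla$ for the gradient in $(t,x)\in\R\times\R^D$.

\begin{coro}
Let $D\ge2$. There are $y_n\in C_c^\infty(\R\times\R^D,\R^D)$ with $\divergence_xy_n=0$ such that $\nabla y_n$ is bounded in $L^1$ and satisfies \eqref{almost}, but
\[
\liminf_{n\to\infty}\|\nabla y_n-\nabla\tilde y_n\|_{L^1}>0
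\]
for every uniformly Lipschitz sequence $\tilde y_n$ with $\divergence_x\tilde y_n=0$.
\end{coro}
\begin{proof}
For $U$ with values in $\R^{D\times(1+D)}$ let $\A U=(\curl U,\nabla\operatorname{tr}_xU)$. Here the curl is taken row by row, and $\operatorname{tr}_x$ is the trace of the spatial block. The smooth compactly supported $\A$-free fields are the gradients of smooth compactly supported solenoidal fields. The gradient of any Lipschitz solenoidal field is $\A$-free.

For $\xi=(\tau,\xi')\ne0$ we have $\ker\Aop(\xi)=\{c\otimes\xi\colon c\cdot\xi'=0\}$, so $\Reg=\{\xi'\neq0\}$. Take $\eta=(1,0)$ and $\zeta_i=(0,e_i)$ for $i=1,2$. The limit of $P$ at $\eta$ in the direction $\zeta_i$ is the projection onto $\{c\otimes\eta\colon c\cdot e_i=0\}$. Thus \eqref{polar} holds with $a=a^*=e_2\otimes\eta$, and Proposition \ref{obstruction} applies.
\end{proof}

\appendix
\section{Proof of Proposition \ref{positive}}
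We follow \textsc{Bourgain}'s method \cite{Bourgain92}, applied to both $P$ and $I-P$ as in \cite{KX}. We also write $P$ for the Fourier multiplier with symbol $P(\xi)$. Its range in $L^2$ is the space of $\A$-free fields. We abbreviate $\|\cdot\|_{L^p}$ by $\|\cdot\|_p$.

Assume first that $N'=N$, and let $\Pi$ be $P$ or $I-P$. Its symbol is smooth and homogeneous of degree zero, so the following facts hold \cite{Stein}. The operator $\Pi$ is of weak type $(1,1)$ and maps $L^\infty$ to $BMO$. Moreover, the Calder\'on--Zygmund decomposition $h=h_0+h_1$ at height $1$ comes with a set $\Omega$ such that
\begin{equation}\label{CZ}
\|h_0\|_1+\|h_0\|_2^2+|\Omega|+\int_{\R^N\setminus\Omega}|\Pi h_1|\dx\le C\|h\|_1.
\end{equation}

\begin{lemma}\label{bourgain}
Let $g\in L^2$ with $|g|\le1$, and let $h\in L^1\cap L^2$ with $\Pi h=\Pi g$. Then there is $h'$ with $\Pi h'=\Pi h$ and $\|h'\|_1+\|h'\|_2^2\le C\|h\|_1$.
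\end{lemma}
\begin{proof}
The function $F=\Pi h=\Pi g$ satisfies $|\{|F|>t\}|\le C\|h\|_1/t$ and $\|F\|_{BMO}\le C$. Let $Q_i$ be the maximal dyadic cubes on which the mean of $|F|^{1/2}$ exceeds $1$. Then
\[
\sum_i|Q_i|\le2\int_{\{|F|>1/4\}}|F|^{1/2}\dx\le C\|h\|_1.
\]
On $Q_i$ this mean is at most $2^N$. So the $BMO$ bound and the John--Nirenberg inequality give $\int_{Q_i}|F|^2\dx\le C|Q_i|$. Outside the cubes we have $|F|\le1$, and $\int_{\{|F|\le1\}}|F|^2\dx\le C\|h\|_1$ by the weak type bound. Hence $\|F\|_2^2\le C\|h\|_1$.

Put $h'=h_0+\Pi h_1$. As $\Pi h_1=F-\Pi h_0$, we have $\|\Pi h_1\|_2^2\le C\|h\|_1$. The $L^1$ bound follows from \eqref{CZ} and the Cauchy--Schwarz inequality on $\Omega$.
\end{proof}

Now let $b,g\in L^2$ with $|b|,|g|\le1$, and let $e,h\in L^1\cap L^2$. Suppose that $u=b+e\in\ran P$ and $Pg=Ph$. We claim that
\begin{equation}\label{bilinear}
\int u\cdot g\dx\le C_0(\|e\|_1+\|h\|_1).
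\end{equation}
Lemma \ref{bourgain} with $\Pi=P$ provides $h'$. Applied with $\Pi=I-P$ to $-b$ and $e$, it provides $e'$ with $b+e'\in\ran P$. Then
\[
\int u\cdot g\dx=\int(e-e')\cdot g\dx+\int(b+e')\cdot h'\dx\le\|e\|_1+\|e'\|_1+\|h'\|_1+\|e'\|_2\|h'\|_2,
\]
which proves \eqref{bilinear}. If $N'<N$, a linear change of variables makes $P$ act on the first $N'$ variables only. Then \eqref{bilinear} holds on almost every slice, and we integrate.

\begin{proof}[Proof of Proposition \ref{positive}]
Let $L=1$. Write $u=b+e$ with $e=u\one_{\{|u|>1\}}$, and put $\eps=\|e\|_1$. We may assume $\eps>0$. Mollify $u$, $b$ and $e$ so that $u$ changes by at most $\eps$ in $L^1$. Then all three lie in $L^1\cap L^\infty$, and still $|b|\le1$ and $\|e\|_1\le\eps$.

For $\delta>0$ let $\Psi(z)=(\delta^2+|z|^2)^{1/2}-\delta$, and consider
\[
J(v)=\int\Psi(u-v)+\frac1{2\delta}(|v|-C_0)_+^2\dx,\qquad v\in\ran P.
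\]
This functional is convex, continuous and coercive in $L^2$, so it has a minimiser $v_\delta$. The Euler--Lagrange equation reads $Pg=Ph$, where
\[
g=D\Psi(u-v_\delta),\qquad h=\delta^{-1}(|v_\delta|-C_0)_+\frac{v_\delta}{|v_\delta|}.
\]
Here $g\in L^2$, $|g|\le1$ and $h\in L^1\cap L^2$. We have $\Psi(z)\le z\cdot D\Psi(z)$, and $v_\delta\cdot h=C_0|h|+\delta^{-1}(|v_\delta|-C_0)_+^2$. Since $\int v_\delta\cdot g\dx=\int v_\delta\cdot h\dx$, inequality \eqref{bilinear} gives
\[
J(v_\delta)\le\int(u-v_\delta)\cdot g+v_\delta\cdot h\dx-C_0\|h\|_1=\int u\cdot g\dx-C_0\|h\|_1\le C_0\eps.
\]
Along a sequence $\delta\to0$, the fields $v_\delta$ converge weakly in $L^2_{\rm loc}$ to an $\A$-free field $v$. Since $\Psi(z)\ge|z|-\delta$, lower semicontinuity on balls gives $|v|\le C_0$ and $\|u-v\|_1\le C_0\eps$. This proves \eqref{linear}.

If $\A$ has constant rank, the same proof applies on $T_N$ with $P(0)=I$. The stopping time arguments in Lemma \ref{bourgain} then require $\|h\|_1$ to be smaller than a fixed constant. For larger $\|h\|_1$ one takes $h'=g$.
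\end{proof}

\end{document}
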